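\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\AIC}{\mathrm{AIC}}
\newcommand{\bP}{\mathfrak{b}_n^{\mathrm{PIC}}}
\newcommand{\bA}{\mathfrak{b}_n^{\mathrm{AIC}}}
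\newcommand{\cil}{\xrightarrow{\mathcal L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Information criteria for jump diffusion processes]
{The exact range of validity of Akaike-type information criteria for jump diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Akaike-type criteria as estimators of the expected genuine log-likelihood of an ergodic jump diffusion observed $n$ times with step $h_n\to0$. Uehara showed that the threshold-based criterion is asymptotically unbiased when $n^{-3/5}\lesssim h_n\lesssim n^{-4/7}$ and small jumps are rare enough. We compute its bias and obtain a necessary and sufficient condition for unbiasedness. A change of the compensator gives an explicit criterion that is valid up to $nh_n^2\to0$, and the criterion built on the genuine likelihood is valid however slowly $h_n$ decreases. At the other end of the range all three criteria need only $nh_n/\log n\to\infty$. Examples show that none of these sampling conditions can be weakened.
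\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf X_n=(X_{t_k})_{k=0}^n$, $t_k=kh_n$, be a sample from the $d$-dimensional ergodic jump diffusion
\begin{equation}\label{sde}
dX_t=a(X_t,\theta)dt+b(X_t,\sig)dw_t+\int zN(dt,dz).
\end{equation}
Here $w$ is a $d$-dimensional Wiener process, $N$ is a Poisson random measure with mean measure $f_\theta(z)dzdt$ and $0<\int f_\theta dz<\infty$, and $X_0,w,N$ are independent. Throughout the paper,
\[
h_n\to0,\qquad T_n:=nh_n\to\infty .
\]
We wish to compare several models of this form, all containing the true one, by their predictive performance. Put $\al=(\sig,\theta)$, let $q_t(x,y;\al)$ be the transition density, and let $\mathbf Z_n$ be an independent copy of $\mathbf X_n$. Following Akaike \cite{Aka74}, a fitted model is judged by the value at the estimator of
\[
\EL_n(\al)=E[l_n(\mathbf Z_n,\al)],\qquad\text{where}\quad l_n(\mathbf X_n,\al)=\sum_{k=1}^n\log q_{h_n}(X_{t_{k-1}},X_{t_k};\al).
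\]

Criteria of Akaike's type are known for diffusions (\cite{Uch10}, \cite{FujUch14}), for L\'evy driven equations \cite{EguMas24}, and for structural equation models with jumps \cite{KusUch25}. For \eqref{sde} the problem was treated by Uehara \cite{Ueh25}. His predictive information criterion (PIC) uses the quasi-likelihood of \cite{ShiYos06} and \cite{OgiYos11}, in which increments larger than $h_n^\rho$ are classified as jumps. His main result, \cite[Theorem 2.15]{Ueh25}, is that PIC is asymptotically unbiased, up to a term common to all the candidates. It assumes a bounded drift, exponential jump tails, $f_\theta(z)\le C|z|^\gamma$ near the origin, and
\begin{equation}\label{old}
n^{-3/5}\lesssim h_n\lesssim n^{-4/7},\qquad nh_n^{\frac{1+((d+\gamma)\rho)\wedge1}{1+\eta}}\to0\quad\text{for some }\eta>0 .
\end{equation}
Since $\rho<1/2$, no sequence satisfies \eqref{old} when $d=1$ and $\gamma=0$. Scalar models with normal or Laplace jumps are therefore left out.

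The first condition in \eqref{old} comes from the moment convergence proved in \cite{OgiYos11}. Nishikawa, Kawai and Uchida \cite{NKU25} relaxed it for convergence in distribution. Their sufficient conditions involve the quantity $nh_n^{1+2\rho}$, which also appears below, but they do not treat moments. For diffusions without jumps, Nguyen \cite{Ngu26} obtained moment convergence of the exact maximum likelihood estimator when $h_n^{-1}$ and $T_n$ both grow polynomially. He also gave sharp rate conditions for estimators based on density expansions.

We determine exactly when the criteria are unbiased. Theorem \ref{thm:pic} states that the bias of PIC is
\[
(1+o(1))B_n^\top\Gamma^{-1}B_n+o(1),
\]
where $\Gamma$ is the Fisher information and $B_n$ is the mean of the normalized quasi-score. Theorem \ref{thm:aic} treats the criterion AIC formed with $l_n$ itself. The drift may grow linearly, and the jumps need only have polynomial moments. For the models of Section \ref{Main} with a fixed initial value, and with the regularity condition \eqref{reg} on the jump density in the case of PIC, the outcome is as follows.
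\begin{center}
\smallskip
\begin{tabular}{ll}\hline
Criterion & Asymptotically unbiased in every model if and only if\\\hline
PIC, no truncation & $T_n/\log n\to\infty$, \ $nh_n^2\to0$, \ $nh_n^{1+2\rho(d+\gamma)}\to0$\\
PIC, corrected compensator & $T_n/\log n\to\infty$, \ $nh_n^2\to0$\\
AIC & $T_n/\log n\to\infty$\\\hline
\end{tabular}
\smallskip
\end{center}
In particular, the customary conditions $nh_n\to\infty$ and $nh_n^2\to0$ are not sufficient in general. The logarithm can be dropped when the diffusion matrix at each single point determines $\sig$, uniformly in the point.

In \cite{Ueh25}, following \cite{OgiUeh23}, the density $q_{h_n}$ is replaced by a thresholded approximation. The error must then be $o(1/n)$ at each step, which leads to the second condition in \eqref{old}. We instead expand the Kullback--Leibler divergence between two genuine transition densities with a small \emph{relative} error, and such an error does not accumulate. We use Gobet's representation of the score (\cite{Gob01}, \cite{Gob02}) and the heat kernel bounds of \cite{DelMen10} and \cite{MPZ21}. The passage through an intermediate law in Lemma \ref{lem:log} is close in spirit to the entropy estimates of Ren and Wang \cite{RenWan23}. The estimators are handled by the methods of Ibragimov and Has'minskii \cite{IbrHas81} and Yoshida \cite{Yos11}, modified to allow very slow growth of $T_n$.

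Section \ref{Main} contains the assumptions and the results. Section \ref{Examples} gives the examples that prove necessity. The remaining proofs are in Section \ref{Appendix}.

\section{Main result}\label{Main}

We fix one model \eqref{sde}, with true value $\al_0=(\sig_0,\theta_0)$, and use the following notation.
\begin{itemize}
\item $S=bb^\top$, $f_0=f_{\theta_0}$, $v^{\otimes2}=vv^\top$, and $M[v^{\otimes2}]=v^\top Mv$. The $L^m$-norm is $\|\cdot\|_m$.
\item $p=p_\sig+p_\theta$ is the dimension of $\al$. An unknown jump intensity counts as a coordinate of $\theta$, so $p$ is $\dim(\Theta)+1$ in the notation of \cite{Ueh25}.
\item $A_n=\diag(n^{-1/2}I_{p_\sig},T_n^{-1/2}I_{p_\theta})$, and $u=(u_\sig,u_\theta)=A_n^{-1}(\al-\al_0)$ is the local parameter.
\item $P_x^\al$ and $E_x^\al$ refer to the solution started at $x$. We omit $\al$ when it equals $\al_0$, and we put $P_tg(x)=E_x[g(X_t)]$.
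\item $C$ and $c$ are positive constants, $R(x)$ is a function of the form $C(1+|x|)^C$, and $\ep_n$ is a deterministic sequence tending to zero. They may change at each occurrence and never depend on $\al$.
\end{itemize}

\subsection{Assumptions}

\begin{Assumption}[Coefficients]\label{A:coef}
The set $\Theta=\Theta_\sig\times\Theta_\theta$ is compact and convex, and $\al_0$ is an interior point. For $i+j\le3$, the derivatives $\p_x^i\p_\theta^ja$ and $\p_x^i\p_\sig^jb$ are continuous and bounded by $R(x)$. Moreover, $|\p_xa|+|b|+|\p_xb|\le C$ and $S\ge cI_d$.
\end{Assumption}

\begin{Assumption}[Jump density]\label{A:jump}
The set $\mathcal J=\{f_\theta>0\}$ does not depend on $\theta$. For $z\in\mathcal J$, the map $\theta\mapsto\log f_\theta(z)$ is of class $C^3$, and $|\p_\theta^j\log f_\theta(z)|\le R(z)$ for $j=1,2,3$. The function $f_0$ is continuous at almost every point, and $\sup_\theta\int(1+|z|)^mf_\theta(z)dz<\infty$ for all $m$.
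\end{Assumption}

\begin{Assumption}[Ergodicity]\label{A:erg}
Under $\al_0$, $\sup_tE|X_t|^m<\infty$ for all $m$. There are an invariant probability measure $\pi_0$ and a function $V\ge1$, with $\log V\le R$ and $\pi_0(V)<\infty$, such that
\[
\sup_{|g|\le V}|P_tg(x)-\pi_0(g)|\le Ce^{-ct}V(x),\qquad t\ge0,\ x\in\R^d .
\]
\end{Assumption}

Let $\Gamma=\diag(\Gamma_\sig,\Gamma_\theta)=\int\diag(\Gamma_\sig(x),\Gamma_\theta(x))\pi_0(dx)$, where
\begin{align*}
[\Gamma_\sig(x)]_{ij}&=\tfrac12\Tr(S^{-1}\p_{\sig_i}S\,S^{-1}\p_{\sig_j}S)(x,\sig_0),\\
\Gamma_\theta(x)&=\big((\p_\theta a)^\top S^{-1}\p_\theta a\big)(x,\al_0)+\int_{\mathcal J}(\p_\theta\log f_{\theta_0})^{\otimes2}f_0\,dz .
\end{align*}

\begin{Assumption}[Identifiability]\label{A:id}
The matrix $\Gamma$ is positive definite. If $S(\cdot,\sig)=S(\cdot,\sig_0)$, then $\sig=\sig_0$. If $a(\cdot,\theta)=a(\cdot,\theta_0)$ and $f_\theta=f_0$ a.e., then $\theta=\theta_0$.
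\end{Assumption}

\begin{Assumption}[Sampling]\label{A:samp}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $T_n/\log n\to\infty$ and $E[V(X_0)]<\infty$;
\item[(b)] $T_n\ge n^c$ for all large $n$;
\item[(c)] $|S(x,\sig)-S(x,\sig_0)|\ge c|\sig-\sig_0|$ for all $x$ and $\sig$.
\end{enumerate}
\end{Assumption}

Some comments are in order.
\begin{itemize}
\item Assumptions \ref{A:coef}, \ref{A:jump} and \ref{A:id} are weaker than their counterparts in \cite{Ueh25}. They cover Ornstein--Uhlenbeck processes with jumps. Ergodicity is assumed directly, and only at the true value.
\item Compact sets are small by \eqref{aronson} below, so Assumption \ref{A:erg} follows from a drift condition \cite[Theorem 5.2]{DMT95}. If $x^\top a(x,\theta_0)\le C-c|x|^2$ and $X_0$ has all moments, one takes $V=(1+|x|^2)^m$. Suppose instead that $f_0$ and $X_0$ have an exponential moment and that $x^\top(a(x,\theta_0)+\int zf_0dz)\le-c|x|$ for large $|x|$. Then one takes $V=\exp(\eta\sqrt{1+|x|^2})$ with small $\eta>0$.
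\item Assumption \ref{A:samp} imposes no upper bound on $h_n$, and (c) imposes no condition on $h_n$ at all. Condition \eqref{old} implies (b).
\end{itemize}

\subsection{Quasi-likelihood analysis}

Fix $\rho\in[3/8,1/2)$ and put $r_n=h_n^\rho$. Let $\varphi_n:\R^d\to[0,1]$ be any measurable functions that vanish outside $\mathcal J$ and satisfy $\int(1-\varphi_n)f_0dz\to0$. The quasi-likelihood of \cite{ShiYos06} and \cite{OgiYos11} is $\HH_n(\al)=\sum_{k=1}^n\psi_n(X_{t_{k-1}},X_{t_k};\al)$, where
\begin{align*}
\psi_n(x,x+z;\al)={}&-\frac12\Big(\log\det S(x,\sig)+\frac1{h_n}S^{-1}(x,\sig)\big[(z-h_na(x,\theta))^{\otimes2}\big]\Big)1_{\{|z|\le r_n\}}\\
&+\varphi_n(z)\log f_\theta(z)1_{\{|z|>r_n\}}-h_n\int\varphi_n(z')f_\theta(z')dz' .
\end{align*}
The normalized quasi-score and its mean are
\[
Q_n=A_n\p_\al\HH_n(\al_0),\qquad B_n=E[Q_n].
\]

Let $\hat\al_n$ be a measurable maximizer of $\HH_n$ over $\Theta$. Let $\tilde\al_n$ be a measurable maximizer of $l_n(\mathbf X_n,\cdot)$, where we allow a deterministic $o(1)$ error in the attained value. We use the version of the transition density that is continuous in $\al$; see the paragraph after \eqref{hell}. The two criteria are
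\[
\PIC=-2\HH_n(\hat\al_n)+2p,\qquad \AIC=-2l_n(\mathbf X_n,\tilde\al_n)+2p .
\]
Their biases, on the log-likelihood scale, are
\begin{align*}
\bP&=E\big[\HH_n(\hat\al_n)-\HH_n(\al_0)+\EL_n(\al_0)-p-\EL_n(\hat\al_n)\big],\\
\bA&=E\big[l_n(\mathbf X_n,\tilde\al_n)-p-\EL_n(\tilde\al_n)\big].
\end{align*}
The term $\EL_n(\al_0)-\HH_n(\al_0)$ is the same for all correctly specified candidates that use the same $\rho$ and $\varphi_n$. The number $\bP$ is the quantity $E[\mathrm{IC}-\mathrm{EL}]$ of \cite[Theorem 2.15]{Ueh25}.

\subsection{Main result}

We begin with the expected log-likelihood. Put $\sfK_n(\al)=\EL_n(\al_0)-\EL_n(\al)$. The following expansion holds on the whole parameter space and needs no balance condition.

\begin{Thm}\label{thm:kl}
Under Assumptions \ref{A:coef}--\ref{A:id}, for all large $n$ and all $\al=\al_0+A_nu\in\Theta$, the value $\EL_n(\al)$ is finite and
\[
\big|\sfK_n(\al)-\tfrac12\Gamma[u^{\otimes2}]\big|\le C(\ep_n+|\al-\al_0|)|u|^2 .
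\]
\end{Thm}

\begin{Thm}\label{thm:pic}
Under Assumptions \ref{A:coef}--\ref{A:samp},
\[
\bP=\Gamma^{-1}[B_n^{\otimes2}]+o(1+|B_n|^2).
\]
In particular, $\bP\to0$ if and only if $B_n\to0$.
\end{Thm}

The proof in \cite{Ueh25} relies on the quasi-score having bounded moments and a centered normal limit, and these properties force $B_n\to0$.

To evaluate $B_n$, let $\osc(z,t)=\sup_{|v|\le t}|f_0(z+v)-f_0(z)|$. For $\gamma\ge0$, consider the condition
\begin{equation}\label{reg}
f_0(z)\le C|z|^\gamma\quad(|z|\le1),\qquad \int(1+|z|)^m\osc(z,t)dz\le C_mt\quad(m\ge0,\ 0<t\le1).
\end{equation}
It allows discontinuities. With $\gamma=0$ it holds for the normal, Laplace, exponential and uniform densities.

\begin{Cor}\label{cor:range}
Under Assumptions \ref{A:coef}--\ref{A:samp} and \eqref{reg},
\begin{equation}\label{Bn}
B_n=\Big(0,\ -\sqrt{T_n}\int_{|z|\le r_n}\varphi_n\,\p_\theta f_{\theta_0}\,dz\Big)+O(\sqrt n\,h_n).
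\end{equation}
Consequently:
\begin{enumerate}
\item For every choice of $\varphi_n$, we have $\bP\to0$ if $nh_n^2\to0$ and $nh_n^{1+2\rho(d+\gamma)}\to0$.
\item For $\varphi_n=1_{\mathcal J\cap\{|z|>r_n\}}$, we have $\bP\to0$ if $nh_n^2\to0$.
\end{enumerate}
\end{Cor}

\begin{Rem}
In the table of the introduction, ``no truncation'' means $\varphi_n=1_{\mathcal J}$, and ``corrected compensator'' means the choice in (2). The correction only replaces $T_n\int f_\theta dz$ by $T_n\int_{|z|>r_n}f_\theta dz$, so that jumps below the threshold are neither counted nor compensated. A different threshold correction, for a drift contrast, was given in \cite{AmoGlo20}.

To see the effect, let $d=1$ and $\varphi_n=1_{\mathcal J}$ in Corollary \ref{cor:range}, and suppose that $\p_\theta f_{\theta_0}$ is continuous and nonzero at the origin. Then
\[
\bP=(4+o(1))\,\Gamma_\theta^{-1}\big[(\p_\theta f_{\theta_0}(0))^{\otimes2}\big]\,nh_n^{1+2\rho}+o(1).
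\]
For centered Laplace jumps with unknown intensity and $\rho=2/5$, the uncorrected criterion is thus unbiased exactly when $h_n=o(n^{-5/9})$. The corrected one is unbiased whenever $h_n=o(n^{-1/2})$.
\end{Rem}

The genuine likelihood generally has to be evaluated numerically. In return, it requires no upper bound on $h_n$ and no condition like \eqref{reg}.

\begin{Thm}\label{thm:aic}
Under Assumptions \ref{A:coef}--\ref{A:samp}, we have $\bA\to0$.
\end{Thm}

Finally, we extend the selection probability of \cite[Theorem 2.16]{Ueh25}. Let $\mathcal M$ be the model \eqref{sde}. Let $\mathcal M_\star$ be a submodel of dimension $p-k$, $k\ge1$, given by $\al=\mathsf G\al^\star+\mathsf c$, where $\mathsf G=\diag(\mathsf G_\sig,\mathsf G_\theta)$ has full column rank. Denote by $\Pi$ the orthogonal projection onto the orthogonal complement of the range of $\Gamma^{1/2}\mathsf G$.

\begin{Cor}\label{cor:sel}
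Suppose that both models satisfy Assumptions \ref{A:coef}--\ref{A:samp} and use the same $\rho$ and $\varphi_n$. Then $P(\AIC_{\mathcal M_\star}>\AIC_{\mathcal M})\to P(\chi^2(k)>2k)$. If $B_n\to B$ in the model $\mathcal M$, then
\[
P(\PIC_{\mathcal M_\star}>\PIC_{\mathcal M})\to P\big(\chi^2(k;|\Pi\Gamma^{-1/2}B|^2)>2k\big),
\]
where the second argument of $\chi^2$ is the noncentrality parameter.
\end{Cor}

\section{Examples}\label{Examples}

The two examples of this section prove the ``only if'' assertions of the introduction. Fix $d\ge1$ and $\gamma\ge0$. In both examples we take
\begin{equation}\label{ex}
X_0=0,\qquad a(x)=-\frac{x}{\sqrt{1+|x|^2}},\qquad f_\theta(z)=\theta|z|^\gamma e^{-|z|^2},\quad\theta\in[1/2,2],\quad\theta_0=1 .
\end{equation}
Thus the drift is bounded, the jumps have light tails, and \eqref{reg} holds. Assumption \ref{A:erg} follows from the second drift condition given above.

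\begin{Prop}\label{prop:upper}
Complete \eqref{ex} by $b=\sqrt\sig I_d$, $\sig\in[1/2,2]$, $\sig_0=1$. For $\varphi_n=1_{\mathcal J}$, we have $\bP\to0$ if and only if $nh_n^2+nh_n^{1+2\rho(d+\gamma)}\to0$. For the corrected compensator, $\bP\to0$ if and only if $nh_n^2\to0$.
\end{Prop}

\begin{proof}
Assumptions \ref{A:coef}--\ref{A:id} and \ref{A:samp}(c) hold, and sufficiency is Corollary \ref{cor:range}. Write $h=h_n$. Given that no jump occurs on $[0,h]$, we have in $L^2(P_x)$
\[
X_h-x-ha(x)=w_h+\p_xa(x)\int_0^hw_tdt+O(h^2).
\]
The second moment of this vector is $dh+h^2\dv a(x)+O(h^{5/2})$. By \eqref{smalljump} below, intervals containing a jump contribute at most $r_n^3R(x)=o(h)R(x)$ to $E_x[\p_\sig\psi_n]$. On the other intervals the threshold is negligible by \eqref{nojump}. Hence the first coordinate of $B_n$ is
\[
\big(\tfrac12\pi_0(\dv a)+o(1)\big)\sqrt n\,h .
\]
Since $\dv a<0$ everywhere, $B_n\to0$ implies $nh^2\to0$. If $\varphi_n=1_{\mathcal J}$, then \eqref{Bn} shows that it also implies $\sqrt{T_n}\,r_n^{d+\gamma}\to0$. Theorem \ref{thm:pic} completes the proof.
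\end{proof}

The next obstruction applies to every estimator. It is related to the degeneracy problem for volatility estimation on a fixed time interval, studied in \cite{UchYos13}.

\begin{Prop}\label{prop:lower}
Suppose that $\liminf T_n/\log n<\infty$. There is a model with $X_0=0$ that satisfies Assumptions \ref{A:coef}--\ref{A:id} and \eqref{reg} at two values of $\al_0$ and has the following property. For any estimators $\check\al_n$ with values in $\Theta$,
\[
\limsup_{n\to\infty}E[\sfK_n(\check\al_n)]=\infty
\]
at one of these two values. In particular, each of $\bP$ and $\bA$ is unbounded at one of them.
\end{Prop}

\begin{proof}
Let $T_n\le K\log n$ along a subsequence. Choose a smooth compactly supported function $\chi\ge0$ that vanishes on the unit ball and is not identically zero. Complete \eqref{ex} by $b=(1+\sig\chi(x))^{1/2}I_d$, $\sig\in[0,3]$, and consider $\sig_0=1$ and $\sig_0=2$.

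The process stays in the unit ball without jumping up to time $t$ with probability at least $e^{-\kappa(t+1)}$, for some $\kappa>0$. Indeed, from a point of $\{|x|\le1/2\}$, the probability of doing so for one unit of time and ending in $\{|x|\le1/2\}$ is bounded below by Girsanov's theorem, and the Markov property applies.

Now multiply $a$, $S$ and $f_\theta$ by $1/(2\kappa K)$. This is a time change. Along the subsequence, the new process stays in the unit ball on $[0,T_n]$ with probability at least $cn^{-1/2}$, and the two laws coincide on that event. Let $E^{(j)}$ denote expectation under $\sig_0=j$. Since $|s-1|^2+|s-2|^2\ge1/2$ for all $s$,
\[
\sum_{j=1}^2E^{(j)}\big[n|\check\sig_n-j|^2\big]\ge c\sqrt n .
\]
Lemma \ref{lem:sep}, which does not use Assumption \ref{A:samp}, gives $\sfK_n(\al)\ge cn|\sig-\sig_0|^2$ for large $n$ at either true value. This proves the first assertion. The second follows from $\bP\ge E[\sfK_n(\hat\al_n)]-p$ and $\bA\ge E[\sfK_n(\tilde\al_n)]-p-o(1)$.
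\end{proof}

\section{Appendix}\label{Appendix}

Assumptions \ref{A:coef}--\ref{A:id} are in force, and $n$ is large. We write $h,T,r$ for $h_n,T_n,r_n$. The letter $L$ stands for an arbitrarily large exponent, on which constants may depend.

For one transition starting at $x$, we put $\Delta=X_h-x$, $I=1_{\{|\Delta|\le r\}}$ and $q_\al=q_h(x,\cdot\,;\al)$, and we let $N_h$ be the number of jumps on $[0,h]$. In one-step estimates, $O(t)$ denotes a quantity bounded by $tR(x)$, uniformly in $\al$. By the standard moment bounds for \eqref{sde}, the events $\{N_h\ge1\}$ and $\{N_h\ge2\}$ contribute $O(h)$ and $O(h^2)$, respectively, to the expectation of a polynomially bounded function of $\Delta$. Moreover, since $\rho<1/2$,
\begin{equation}\label{nojump}
E_x^\al\big[|\Delta-b(x,\sig)w_h|^m\mid N_h=0\big]=O(h^m),\qquad P_x^\al(|\Delta|>r\mid N_h=0)=O(h^L).
\end{equation}

Let $p_t(x,y;\al)$ be the transition density of \eqref{sde} with the jumps removed. By \cite[Theorem 1.2(i)]{MPZ21}, for $0<t\le1$,
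\begin{equation}\label{aronson}
\frac1{Ct^{d/2}}e^{-C|y-\vartheta_t(x,\theta)|^2/t}\le p_t(x,y;\al)\le\frac C{t^{d/2}}e^{-|y-\vartheta_t(x,\theta)|^2/(Ct)} .
\end{equation}
Here $\vartheta_t$ is the deterministic flow of the mollified drift. It has linear growth in $x$ and does not depend on $\sig$. In particular, $q_\al>0$ a.e., and $\pi_0$ gives positive mass to every ball.

\subsection{Proof of Theorem \ref{thm:kl}}

We first collect the consequences of ergodicity. Let $\mu_n=n^{-1}\sum_{k=1}^n\delta_{X_{t_{k-1}}}$.

\begin{Lem}\label{lem:erg}
\begin{enumerate}
\item For given $R$ and $m\ge2$, we have $\sup_{|g|\le R}\|\mu_n(g)-\pi_0(g)\|_m\le CT^{-1/2}$.
\item For each open ball $U$ there is $c>0$ such that $P(\mu_n(U)<c)\le CT^{-L}$. Under (a) or (b) of Assumption \ref{A:samp}, this probability is at most $Cn^{-L}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\log V(X_0)$ has all moments, $E[1\wedge e^{-ct}V(X_0)]\le C(1+t)^{-L}$. By $P_sV\le CV$ and Jensen's inequality, the same bound holds with $X_s$ in place of $X_0$, uniformly in $s$.

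(1) We may assume that $\pi_0(g)=0$. The Cauchy--Schwarz inequality gives
\[
|P_tg(x)|^2\le C\big(1\wedge e^{-ct}V(x)\big)\big(P_tg^2(x)+\pi_0(g^2)\big).
\]
Hence $\sup_s\|P_tg(X_s)\|_m\le C(1+t)^{-2}$. Let $\Sigma_j$ be the sum of $hg(X_{t_k})$ over those $k<n$ with $t_k\in[j,j+1)$, and let $(\mathcal F_t)$ be the filtration of $X$. We write
\[
\Sigma_j=\sum_{i=0}^j\big(E[\Sigma_j|\mathcal F_{j+1-i}]-E[\Sigma_j|\mathcal F_{j-i}]\big)+E[\Sigma_j|\mathcal F_0].
\]
For fixed $i$, the summands are martingale differences in $j$ with $L^m$-norm at most $C(1+i)^{-2}$. The last term has norm at most $C(1+j)^{-2}$. Burkholder's inequality yields $\|\sum_j\Sigma_j\|_m\le C\sqrt T$.

(2) Choose $\eta\in(0,1)$ with $\varrho:=\pi_0(e^{-1_U})+\eta\pi_0(V)<1$, and put $V_1=1+\eta V$. Assumption \ref{A:erg} provides $t_*\ge1$ such that
\[
P_t(e^{-1_U}V_1)\le\varrho+2Ce^{-ct}V\le\varrho V_1,\qquad t\ge t_* .
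\]
Let $l=\lceil t_*/h\rceil$ and $J=\lfloor n/l\rfloor-1$. Iteration gives
\[
E_x\exp\Big(-\sum_{j=1}^J1_U(X_{t_{i+jl}})\Big)\le C\varrho^JV(x),\qquad0\le i<l .
\]
Averaging the exponents over $i$ and using convexity, we get $E_x\exp(-n\mu_n(U)/l)\le C\varrho^JV(x)$. Since $n/l\sim T/t_*$, Markov's inequality gives $P_x(\mu_n(U)<c)\le Ce^{-cT}V(x)$ for small $c$. Thus
\[
P(\mu_n(U)<c)\le CE[1\wedge e^{-cT}V(X_0)],
\]
and all the assertions follow.
\end{proof}

Next we represent the score. Let $\phi(\cdot\,;S)$ be the density of $N(0,S)$, and let $\tilde N$ be the compensated jump measure. Under $P_x^\al$, put
\begin{align*}
\bar W^\sig&=\p_\sig\log\phi(\xi;S(x,\sig))\big|_{\xi=h^{-1/2}b(x,\sig)w_h},\\
\bar W^\theta&=(b^{-1}\p_\theta a)^\top(x,\al)\,w_h+\int_0^h\!\!\int\p_\theta\log f_\theta(z)\tilde N(dt,dz).
\end{align*}
The vector $\bar W^\sig$ is a centered even function of $w_h$. It is therefore uncorrelated with $w_h$ and with all functions of $N$. At $\al_0$, the covariance matrix of $(\bar W^\sig,\bar W^\theta)$ is $\diag(\Gamma_\sig(x),h\Gamma_\theta(x))$.

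\begin{Lem}\label{lem:weight}
There is a centered random vector $W=(W^\sig,W^\theta)$ such that
\[
\p_\al E_x^\al[g(X_h)]=E_x^\al[g(X_h)W],\qquad g\in C_b^1(\R^d).
\]
For $m\ge2$ it satisfies $E_x^\al|W^\sig|^m=O(1)$ and $E_x^\al|W^\theta|^m=O(h)$. Moreover, $\|W^\sig-\bar W^\sig\|_2=O(\sqrt h)$ and $\|W^\theta-\bar W^\theta\|_2=O(h)$.
\end{Lem}

\begin{proof}
For fixed $\sig$, the laws of the path on $[0,h]$ are equivalent by Girsanov's theorem \cite[Chapter III]{JacShi03}. By Kolmogorov's criterion, their density $\mathcal Z_\theta$ with respect to the law at $\theta_0$ has a version of class $C^2$ in $\theta$. Under $P_x^\al$,
\[
W^\theta:=\p_\theta\log\mathcal Z_\theta=\int_0^h(b^{-1}\p_\theta a)^\top(X_t,\al)dw_t+\int_0^h\!\!\int\p_\theta\log f_\theta\,\tilde N(dt,dz).
\]
The assertions about $W^\theta$ follow from the Burkholder and Kunita inequalities. Differentiating once more gives in the same way
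\begin{equation}\label{gir2}
E_x^\al|\p_\theta^2\log\mathcal Z_\theta|^2=O(h).
\end{equation}

For $\sig$, we condition on the compound Poisson path $J_t=\int_0^t\int zN(ds,dz)$ and apply the construction of \cite{Gob01}. Given $J$, the process $X-J$ is a diffusion with time-dependent coefficients. A dot denotes the derivative in one coordinate of $\sig$. Put
\[
Y_t=\p_xX_t,\qquad U_t=b^{-1}(X_t,\sig)Y_t,\qquad G=Y_h^{-1}\dot X_h .
\]
The Malliavin derivative is $\mathcal D_tX_h=Y_hY_t^{-1}b(X_t,\sig)$, so that $(\mathcal D_tX_h)U_tG=\dot X_h$. The duality formula \cite[Section 1.3]{Nua06} shows that the required weight is
\[
\frac1h\Big(G^\top\int_0^hU_t^\top dw_t-\int_0^h\Tr\big((\mathcal D_tG)U_t\big)dt\Big).
\]

The processes $Y$, $Y^{-1}$, $\dot X$ and their Malliavin derivatives solve linear equations. The linear coefficients of these equations are bounded, and the inhomogeneous terms have polynomial growth. Therefore, in every conditional $L^m$, the variables $U_t$, $h^{-1/2}G$ and $\mathcal D_tG$ are bounded by $R(|x|+\sup_{t\le h}|J_t|)$, and so is the weight. This proves the moment bound.

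On $\{N_h=0\}$ the same equations give, in every $L^m$,
\[
U_t=b^{-1}+O(\sqrt h),\qquad G=\dot bw_h+O(h),\qquad \mathcal D_tG=\dot b+O(\sqrt h),
\]
where $b$ and $\dot b$ are evaluated at $(x,\sig)$. On this event the weight is thus
\[
h^{-1}w_h^\top b^{-1}\dot bw_h-\Tr(b^{-1}\dot b)+O(\sqrt h),
\]
and the main term is the corresponding coordinate of $\bar W^\sig$. The event $\{N_h\ge1\}$ adds $O(h)$ to the mean square error.
\end{proof}

Put $\dot\ell_\al(x,y)=E_x^\al[W|X_h=y]$. Suppose that $\al$ and $\al'$ differ only in $\sig$ or only in $\theta$, and let $\al(t)=\al+t(\al'-\al)$. Lemma \ref{lem:weight} and Fubini's theorem give
\[
q_{\al(t)}-q_\al=\int_0^t(\al'-\al)^\top\dot\ell_{\al(s)}q_{\al(s)}ds\quad\text{a.e.}
\]
We apply the chain rule to $(q+\eta)^{1/m}$ and let $\eta\downarrow0$. For $m\ge2$ this yields
\begin{equation}\label{root}
q_{\al'}^{1/m}-q_\al^{1/m}=\frac1m\int_0^1(\al'-\al)^\top\dot\ell_{\al(t)}\,q_{\al(t)}^{1/m}dt\quad\text{a.e.}
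\end{equation}
Any two points of $\Theta$ are joined by two such segments. Hence, for all $\al,\al'\in\Theta$,
\begin{equation}\label{hell}
\int|q_{\al'}^{1/m}-q_\al^{1/m}|^mdy=O\big(|\sig'-\sig|^m+h|\theta'-\theta|^m\big).
\end{equation}
With $m>p$, Kolmogorov's criterion provides a jointly measurable version of the density that is continuous in $\al$. Any two such versions give the same likelihood function almost surely.

To identify the score of the jump parameters, we need the law of an increment that contains a jump.

\begin{Lem}\label{lem:jump}
For $\omega(z)=(1+|z|)^m$,
\[
\sup_{|g|\le\omega}\Big|\frac1hE_x[g(\Delta);N_h\ge1]-\int gf_0dz\Big|=O(\ep_n).
\]
Under \eqref{reg}, one can take $\ep_n=\sqrt h$.
\end{Lem}

\begin{proof}
It suffices to compare the law of $\Delta$ given $N_h=1$ with $F=f_0/\int f_0dz$. Given $N_h=1$, the jump time $\tau$ is uniform, the jump size $\zeta$ has density $F$, and $\tau,\zeta,w$ are independent. Let $\Xi_{s,t}$ be the flow of the equation without jumps, which consists of $C^1$-diffeomorphisms \cite[Chapter 4]{Kun90}. Then
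\[
\Delta=\Phi(\zeta),\qquad\text{where}\quad\Phi(z)=\Xi_{\tau,h}(\Xi_{0,\tau}(x)+z)-x .
\]
For every $j\ge2$,
\[
\|\Phi(z)-z\|_j\le C\sqrt h(1+|x|+|z|),\qquad\|\det\p_z\Phi(z)-1\|_j\le C\sqrt h .
\]

Put $\Upsilon=\omega(\Phi)F(\Phi)\det\p_z\Phi\ge0$. By a change of variables, $\int\Upsilon dz=\int\omega Fdz$, and for $|g|\le\omega$,
\begin{align*}
\Big|E[g(\Phi(\zeta))]-\int gFdz\Big|&\le E\int\omega(\Phi)\,|F-F(\Phi)\det\p_z\Phi|\,dz\\
&\le O(\sqrt h)+2E\int(\omega F-\Upsilon)_+dz .
\end{align*}
Furthermore,
\[
(\omega F-\Upsilon)_+\le F|\omega-\omega(\Phi)|+\omega F|1-\det\p_z\Phi|+\omega\,(F-F(\Phi))_+ .
\]
The first two terms contribute $O(\sqrt h)$. The third is dominated by $\omega F$. At each continuity point of $F$ it tends to zero in probability, locally uniformly in $x$. Its contribution is therefore at most $\ep_n(1+|x|)$.

Now assume \eqref{reg}. The event $\{|\Phi(z)-z|>1\}$ contributes $O(h)$ to the third term. On its complement we split $|\Phi(z)-z|$ at the levels $2^j\sqrt h$ and use Chebyshev's inequality. The contribution is at most
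\[
C\sum_{j\ge0}4^{-j}\int\omega(z)(1+|x|+|z|)^2\osc(z,1\wedge2^j\sqrt h)dz=O(\sqrt h).\qedhere
\]
\end{proof}

Let $s=(s^\sig,s^\theta)=\p_\al\psi_n(x,X_h;\al_0)$. Define the Hellinger distance $\sfd$, the divergence $\sfk$, and their scale $\delta_m$ by
\begin{gather*}
\sfd^2(x,\al)=\int(\sqrt{q_\al}-\sqrt{q_{\al_0}})^2dy,\qquad\sfk(x,\al)=\int q_{\al_0}\log\frac{q_{\al_0}}{q_\al}dy,\\
\delta_m=|\sig-\sig_0|^m+h|\theta-\theta_0|^m .
\end{gather*}
We also write $v=(v_\sig,v_\theta)=\al-\al_0$.

\begin{Lem}\label{lem:dqm}
Under $P_x$,
\begin{equation}\label{sW}
\|s^\sig-\bar W^\sig\|_2+h^{-1/2}\|s^\theta-\bar W^\theta\|_2=O(\ep_n).
\end{equation}
Moreover, for all $\al\in\Theta$,
\begin{gather}
\Big\|\sqrt{q_\al/q_{\al_0}}\,(X_h)-1-\tfrac12v^\top s\Big\|_2=O\big((\ep_n+|v|)\sqrt{\delta_2}\big),\label{dqm}\\
4\sfd^2(x,\al)=\Gamma_\sig(x)[v_\sig^{\otimes2}]+h\Gamma_\theta(x)[v_\theta^{\otimes2}]+O\big((\ep_n+|v|)\delta_2\big).\label{dexp}
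\end{gather}
\end{Lem}

\begin{proof}
We have $|s^\sig|=O(r^2/h)=O(h^{-1/4})$ pathwise. Splitting according to whether $N_h=0$ and using \eqref{nojump}, we get under any $P_x^\al$
\begin{equation}\label{ssig}
\|s^\sig\|_4=O(1),\qquad\|s^\sig-\bar W^\sig\|_2=O(h^{1/4}+|v|).
\end{equation}

The events $\{N_h=0\}$ and $\{N_h\ge2\}$ contribute $O(h^2)$ to $E_x|s^\theta-\bar W^\theta|^2$. Put $g=1_{\mathcal J}\p_\theta\log f_{\theta_0}$ and $g_n=g\varphi_n1_{\{|z|>r\}}$. Given $N_h=1$, we have $s^\theta-\bar W^\theta=g_n(\Delta)-g(\zeta)+O(r)$ in $L^2$. For a smooth compactly supported $\tilde g$, write
\[
g_n(\Delta)-g(\zeta)=(g_n-\tilde g)(\Delta)+\big(\tilde g(\Delta)-\tilde g(\zeta)\big)+(\tilde g-g)(\zeta).
\]
We use Lemma \ref{lem:jump} and the convergence $g_n\to g$ in $L^2(f_0dz)$. The conditional second moment is at most $C\int|g-\tilde g|^2f_0dz+\ep_nR(x)$, where $\ep_n$ depends on $\tilde g$ but $C$ and $R$ do not. Since $\tilde g$ is arbitrary, \eqref{sW} follows.

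To prove \eqref{dqm}, we move from $\al_0$ to $\al_1=(\sig_0,\theta)$ and then to $\al$. For the first step, \eqref{gir2} and $E_x^\al|W^\theta|^4=O(h)$ show that $E_x|\p_\theta^2\sqrt{\mathcal Z_\theta}|^2=O(h)$, uniformly in $\theta$. With $\eta=1+v_\theta^\top s^\theta/2$, Taylor's formula and \eqref{sW} give
\[
\|\sqrt{\mathcal Z_\theta}-\eta\|_2=O\big(\sqrt h|v_\theta|(\ep_n+|v_\theta|)\big).
\]
Now $(q_{\al_1}/q_{\al_0})(X_h)=E_x[\mathcal Z_\theta|X_h]$, and $\eta$ is a function of $X_h$. Considering the two signs of $\eta$ separately, we see that
\[
\big(E_x[\mathcal Z_\theta|X_h]^{1/2}-\eta\big)^2\le2E_x\big[(\sqrt{\mathcal Z_\theta}-\eta)^2\,|\,X_h\big].
\]
This proves \eqref{dqm} at $\al_1$.

For the second step, let $\al'$ lie between $\al_1$ and $\al$. In $L^2(dy)$,
\[
\big\|\dot\ell^\sig_{\al'}\sqrt{q_{\al'}}-s^\sig\sqrt{q_{\al_0}}\big\|_2\le\big(E_x^{\al'}|W^\sig-s^\sig|^2\big)^{1/2}+\big\|s^\sig(q_{\al'}^{1/4}+q_{\al_0}^{1/4})\big\|_4\big\|q_{\al'}^{1/4}-q_{\al_0}^{1/4}\big\|_4 .
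\]
The right side is $O(\ep_n+|v|)$ by Lemma \ref{lem:weight}, \eqref{ssig} and \eqref{hell}. Inserting this in \eqref{root} with $m=2$ gives \eqref{dqm}. Finally, \eqref{dexp} follows from \eqref{dqm}, \eqref{sW} and the covariance of $(\bar W^\sig,\bar W^\theta)$.
\end{proof}

The next lemma controls the region in which $q_\al$ is much smaller than $q_{\al_0}$.

\begin{Lem}\label{lem:log}
For all $\al\in\Theta$, we have $\sfk(x,\al)=2\sfd^2(x,\al)+O(\delta_3)$.
\end{Lem}

\begin{proof}
Write $q_0,q_1,q_2$ for the densities at $\al_0$, $(\sig_0,\theta)$ and $\al$. For $t>0$,
\[
|t-1-\log t-2(\sqrt t-1)^2|\le C\big(|t^{1/3}-1|^3+\log_+^3(1/t)\big).
\]
We apply this to $t=q_2/q_0$. Put $\ell_1=\log_+(q_0/q_1)$ and $\ell_2=\log_+(q_1/q_2)$. In view of \eqref{hell}, it remains to prove that $\int(\ell_1^3+\ell_2^3)q_0dy=O(\delta_3)$.

The function $t\mapsto\log_+^3(1/t)$ is convex. By the conditional Jensen inequality and the explicit form of the Girsanov density,
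\[
\int\ell_1^3q_0dy\le E_x|\log\mathcal Z_\theta|^3=O(h|v_\theta|^3).
\]

The laws $q_1$ and $q_2$ have the same drift, so the bounds \eqref{aronson} have the same center for both. Hence there are $\eta>0$ and $C_1$ such that
\[
\int p_t(x',y;\sig_0,\theta)^{1+\eta}p_t(x',y;\sig,\theta)^{-\eta}dy\le C_1,\qquad x'\in\R^d,\ 0<t\le1 .
\]
Suppose that, besides $X_h$, we observe the jump times, the jump sizes and the positions just before the jumps. The likelihood ratio of this observation is a product of $N_h+1$ ratios of diffusion densities. By Jensen's inequality and successive integration,
\[
\int e^{\eta\ell_2}q_1dy\le1+E_x^{\al}\big[C_1^{N_h+1}\big]\le C .
\]

On the set $\{\eta\ell_2\le2\ell_1\}$, we have $\ell_2^3\le C\ell_1^3$. On its complement, $q_0\le e^{\eta\ell_2/2}q_1$, so that $\ell_2^3q_0\le C(\ell_2\wedge1)^3e^{2\eta\ell_2/3}q_1$. Since $\ell_2\wedge1\le C|1-(q_2/q_1)^{1/9}|$, H\"older's inequality gives
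\[
\int\ell_2^3q_0dy\le C\int\ell_1^3q_0dy+C\Big(\int|q_1^{1/9}-q_2^{1/9}|^9dy\Big)^{1/3}\Big(\int e^{\eta\ell_2}q_1dy\Big)^{2/3}.
\]
By \eqref{hell}, the right side is $O(\delta_3)$.
\end{proof}

We can now prove Theorem \ref{thm:kl}. The negative part of $\log q_{\al_0}$ is integrable by the lower bound in \eqref{aronson}. Let $\tau$ be the last jump time before $h$, with $\tau=0$ if there is none. Given the jump times, the density of $X_h$ is at most $C(h-\tau)^{-d/2}$. Since $t\log_+t$ is convex and $\log(h-\tau)$ is integrable, the positive part is integrable as well. Thus $\EL_n(\al_0)$ is finite.

We have $\sfK_n(\al)=nE[\mu_n(\sfk(\cdot,\al))]$, $n\delta_2=|u|^2$ and $\delta_3\le|v|\delta_2$. The theorem follows from Lemma \ref{lem:log}, \eqref{dexp} and Lemma \ref{lem:erg}(1). \qed

\subsection{Proof of Theorem \ref{thm:pic}}

We first show that identification requires visits to only finitely many balls. For $e\in\R^d$, put
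\[
\Psi_e(x,\theta)=ie^\top a(x,\theta)+\int\big(\exp(ie^\top z)-1\big)f_\theta(z)dz .
\]

\begin{Lem}\label{lem:cover}
There are open balls $U_1,\dots,U_J$ and a finite set $\mathcal E\subset\R^d$ such that, for all $\al\in\Theta$,
\begin{align*}
\max_j\inf_{x\in U_j}|S(x,\sig)-S(x,\sig_0)|&\ge c|\sig-\sig_0|,\\
\max_{j,\,e\in\mathcal E}\ \inf_{x\in U_j}|\Psi_e(x,\theta)-\Psi_e(x,\theta_0)|&\ge c|\theta-\theta_0| .
\end{align*}
\end{Lem}

\begin{proof}
Suppose that $\beta\in\R^d$ and $g\in L^1$ satisfy $ie^\top\beta+\int(\exp(ie^\top z)-1)g\,dz=0$ for all $e$. The integral is bounded in $e$, so $\beta=0$. The Fourier transform of $g$ is then constant, so $g=0$.

The pairs $(\theta,\nu)$ with $\theta\in\Theta_\theta$, $|\nu|=1$ and $\theta-\theta_0=|\theta-\theta_0|\nu$ form a compact set. For each such pair, the preceding remark and Assumption \ref{A:id} provide $x$ and $e$ with
\[
\int_0^1\nu^\top\p_\theta\Psi_e\big(x,\theta_0+t(\theta-\theta_0)\big)dt\ne0 .
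\]
Here we use $\Gamma_\theta>0$ when $\theta=\theta_0$. The integral is continuous in $(x,\theta,\nu)$, so a finite covering proves the second inequality. The same argument applied to $S$ proves the first.
\end{proof}

Put $G_n=\{\min_j\mu_n(U_j)\ge c\}$, with $c$ so small that the bounds of Lemma \ref{lem:erg}(2) apply to $P(G_n^c)$.

Let $E_{k-1}$ denote conditional expectation given $\mathcal F_{t_{k-1}}$. For a function $g(x,y)$, write $g_k=g(X_{t_{k-1}},X_{t_k})$. Since $T\ge1$, Rosenthal's inequality gives the implication
\begin{equation}\label{ros}
E_x|g(x,X_h)|^m=O(h^{1-m/2})\ \text{ for all }m\ge2\quad\Longrightarrow\quad\Big\|\sum_{k=1}^n(g_k-E_{k-1}g_k)\Big\|_m\le C\sqrt n .
\end{equation}
The hypothesis holds for $\p_\sig^j\psi_n$ with $1\le j\le3$, whose $m$-th moments are $O(1+h^{1-m/4})$. It also holds for $h^{-1/2}\p_\theta\p_\al^j\psi_n$ with $0\le j\le2$, because $E_x|\p_\theta\p_\al^j\psi_n|^m=O(h)$.

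In particular, $M_n=A_n\sum_k(s_k-E_{k-1}s_k)$ is bounded in every $L^m$. By \eqref{sW} and Lemma \ref{lem:erg}, its predictable variation tends to $\Gamma$. Also $\sum_kE|A_ns_k|^4\le C/T$. The martingale central limit theorem gives
\begin{equation}\label{clt}
M_n\cil N(0,\Gamma),\qquad E\big[\Gamma^{-1}[M_n^{\otimes2}]\big]\to p .
\end{equation}

\emph{Step 1: conditional means.} Put $\mathsf p(x)=P_x(N_h\ge1,|\Delta|\le r)\le Ch$ and $\bar\Delta=\Delta-ha(x,\theta_0)$. It\^o's formula on $\{N_h=0\}$ and \eqref{nojump} give $E_x[I]=1+O(h)$ and
\begin{equation}\label{trunc}
E_x[\bar\Delta I]=O(h^2+r\mathsf p(x)),\qquad E_x\big[(\bar\Delta^{\otimes2}-hS(x,\sig_0))I\big]=O(h^2+r^2\mathsf p(x)).
\end{equation}
Define
\begin{align*}
y_1(x,\sig)&=-\frac12\Big(\log\frac{\det S(x,\sig)}{\det S(x,\sig_0)}+\Tr\big(S^{-1}(x,\sig)S(x,\sig_0)\big)-d\Big),\\
y_2(x,\al)&=-\frac12S^{-1}(x,\sig)\big[(a(x,\theta)-a(x,\theta_0))^{\otimes2}\big]-\int_{\mathcal J}\Big(f_\theta-f_0-f_0\log\frac{f_\theta}{f_0}\Big)dz .
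\end{align*}
Assumption \ref{A:jump} makes $f_\theta/f_0$ locally bounded, uniformly in $\theta$. Together with the moment bounds, this gives $\sup_\theta\int R(z)(1-\varphi_n1_{\{|z|>r\}})f_\theta dz\to0$. Hence \eqref{trunc} and Lemma \ref{lem:jump} show that, for $j=0,1$,
\begin{equation}\label{means}
E_x[\p_\sig^{j+1}\psi_n]=\p_\sig^{j+1}y_1+O(r^2),\qquad h^{-1}E_x[\p_\theta\p_\al^j\psi_n]=\p_\theta\p_\al^jy_2+O(\ep_n).
\end{equation}

The functions $y_1$ and $\p_\sig y_1$ vanish at $\sig_0$. The functions $y_2$ and $\p_\theta y_2$ vanish at $\theta_0$, whatever $\sig$ is. Thus $E_x[s^\sig]=O(r^2)$ and $h^{-1}E_x[s^\theta]=O(\ep_n)$. Applying Lemma \ref{lem:erg}(1) to these two functions of $x$, we obtain
\begin{equation}\label{score}
\|Q_n-B_n-M_n\|_m\le C(r^2h^{-1/2}+\ep_n)\to0,\qquad|B_n|\le C\sqrt T(r^2h^{-1/2}+\ep_n)=o(\sqrt T).
\end{equation}
Next, \eqref{ros}, \eqref{means} and Sobolev's inequality give
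\begin{equation}\label{hess}
\begin{split}
e_{1,n}&:=\sup_\al\big|n^{-1}\p_\sig^2\HH_n-\mu_n(\p_\sig^2y_1)\big|\le r^2\mu_n(R)+n^{-1/2}\zeta_n,\\
e_{2,n}&:=\sup_\al\big|T^{-1}\p_\theta\p_\al\HH_n-\mu_n(\p_\theta\p_\al y_2)\big|\le\ep_n\mu_n(R)+T^{-1/2}\zeta_n,
\end{split}
\end{equation}
where $\zeta_n$ is bounded in every $L^m$. The same is then true of
\[
\kappa_n:=T^{-1}\sup_\al|\p_\sig\p_\theta\HH_n|\le e_{2,n}+\mu_n(R).
\]

\emph{Step 2: moments of the estimator.} Let $\hat u=A_n^{-1}(\hat\al_n-\al_0)$ and $\beta_n=1+|B_n|$. Uniform ellipticity gives $y_1\le-c|S(x,\sig)-S(x,\sig_0)|^2$. Therefore
\[
\mu_n(y_1(\cdot,\sig))\le-c_1|\sig-\sig_0|^2\quad\text{for all }\sig
\]
holds on $G_n$ for some $c_1>0$, and it holds everywhere in case (c). Let $\Omega_1$ be the event that this inequality holds and $e_{1,n}\le c_1$.

The probability that $r^2\mu_n(R)>c_1/2$ is at most $Ch^L$ by Markov's inequality, and at most $CT^{-L}$ by Lemma \ref{lem:erg}(1). Since $h\wedge T^{-1}\le n^{-1/2}$, we get $P(\Omega_1^c)\le Cn^{-L}$ in all three cases of Assumption \ref{A:samp}.

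On $\Omega_1$, Taylor's formula for $\sig\mapsto\HH_n(\sig,\theta)-n\mu_n(y_1(\cdot,\sig))$ gives
\[
\HH_n(\sig,\theta)-\HH_n(\sig_0,\theta)\le(\sig-\sig_0)^\top\p_\sig\HH_n(\sig_0,\theta)-\tfrac12c_1n|\sig-\sig_0|^2 .
\]
The left side is nonnegative at $\hat\al_n$. Hence
\begin{equation}\label{us}
|\hat u_\sig|\le C\big(|Q_n|+\sqrt h\,\kappa_n|\hat u_\theta|\big)\quad\text{on }\Omega_1 .
\end{equation}

For $e\in\mathcal E$,
\[
-y_2\ge c|a(x,\theta)-a(x,\theta_0)|^2+\int(\sqrt{f_\theta}-\sqrt{f_0})^2dz\ge c|\Psi_e(x,\theta)-\Psi_e(x,\theta_0)|^2 .
\]
So $\mu_n(y_2(\cdot,\al))\le-c_2|\theta-\theta_0|^2$ for all $\al$ on $G_n$, for some $c_2>0$. Let
\[
\Omega_2=G_n\cap\{e_{2,n}\le c_2\}\cap\{\mu_n(R)\le\pi_0(R)+1\}.
\]
Then $P(\Omega_2^c)\le CT^{-L}$, and the same Taylor argument in $\theta$ gives
\[
|\hat u_\theta|\le C\big(|Q_n|+\sqrt h\,\kappa_n|\hat u_\sig|\big)\quad\text{on }\Omega_2 .
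\]

On $\Omega_1\cap\Omega_2$ we have $\kappa_n\le C$, and hence $|\hat u|\le C|Q_n|$. Since $|\hat u_\theta|\le C\sqrt T$ always, it follows that $\|\hat u_\theta\|_m\le C\beta_n$ for every $m$. We insert this in \eqref{us} and use $|\hat u_\sig|\le C\sqrt n$ on $\Omega_1^c$. The result is
\begin{equation}\label{mom}
\|\hat u\|_m\le C\beta_n\quad\text{for every }m .
\end{equation}
Since $\beta_n=o(\sqrt T)$, the estimator $\hat\al_n$ is consistent.

\emph{Step 3: the bias.} Let $\Gamma_n(\al)=-A_n\p_\al^2\HH_n(\al)A_n$. Its off-diagonal block is bounded by $\sqrt h\,\kappa_n$. By \eqref{hess}, the variable $\sup_\al|\Gamma_n(\al)|$ is bounded in every $L^m$. At $\al_0$ we have $-\p_\sig^2y_1=\Gamma_\sig(x)$ and $-\p_\theta^2y_2=\Gamma_\theta(x)$, and the third derivatives of $y_1$ and $y_2$ are bounded by $R(x)$. Therefore $\Gamma_n\to\Gamma$ in probability, uniformly on the segment from $\al_0$ to $\hat\al_n$.

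With probability tending to one, $\p_\al\HH_n(\hat\al_n)=0$. Taylor's formula gives $\hat u=\Gamma^{-1}Q_n+o_p(\beta_n)$. Together with Theorem \ref{thm:kl}, this yields
\begin{equation}\label{wilksP}
\HH_n(\hat\al_n)-\HH_n(\al_0)=\tfrac12\Gamma^{-1}[Q_n^{\otimes2}]+o_p(\beta_n^2),\qquad\sfK_n(\hat\al_n)=\tfrac12\Gamma^{-1}[Q_n^{\otimes2}]+o_p(\beta_n^2).
\end{equation}
The two left sides are bounded by $|Q_n||\hat u|+\sup_\al|\Gamma_n(\al)||\hat u|^2$ and $C|\hat u|^2$, respectively. By \eqref{mom}, all the terms are uniformly integrable after division by $\beta_n^2$. Hence
\begin{align*}
\bP&=E\big[\Gamma^{-1}[Q_n^{\otimes2}]\big]-p+o(\beta_n^2)\\
&=\Gamma^{-1}[B_n^{\otimes2}]+E\big[\Gamma^{-1}[(Q_n-B_n)^{\otimes2}]\big]-p+o(\beta_n^2).
\end{align*}
The last expectation tends to $p$ by \eqref{clt} and \eqref{score}. \qed

\subsection{Proof of Corollary \ref{cor:range}}

By \eqref{reg} and Lemma \ref{lem:jump},
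\begin{equation}\label{smalljump}
\mathsf p(x)=O(hr),\qquad E_x[|s^\sig|;N_h\ge1]=O\big(r^2\mathsf p(x)/h\big)=O(r^3).
\end{equation}
Since $r^3\le h$, the estimates \eqref{trunc} give $E_x[s^\sig]=O(h)$ and $E_x[\bar\Delta I]=O(h^{3/2})$. We apply Lemma \ref{lem:jump} to the function $g_n$ from the proof of Lemma \ref{lem:dqm}, and obtain
\[
E_x[s^\theta]=h\int_{|z|>r}\varphi_n\p_\theta f_{\theta_0}dz-h\int\varphi_n\p_\theta f_{\theta_0}dz+O(h^{3/2}).
\]
Summation over $k$ proves \eqref{Bn}. The integral in \eqref{Bn} is bounded by $Cr^{d+\gamma}$, and it vanishes in case (2). Both assertions now follow from Theorem \ref{thm:pic}. \qed

\subsection{Proof of Theorem \ref{thm:aic}}

Put $\sfD_n^2(\al)=\sum_{k=1}^n\sfd^2(X_{t_{k-1}},\al)$. We need a lower bound for this quantity on the whole of $\Theta$.

\begin{Lem}\label{lem:sep}
For all $x$ and $\al$,
\begin{equation}\label{L1}
|S(x,\sig)-S(x,\sig_0)|\le C\sfd(x,\al)+\sqrt h\,|\al-\al_0|R(x).
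\end{equation}
On $G_n$ we have $\sfD_n(\al)\ge c|u|$ for all $\al\in\Theta$. Moreover, $\sfK_n(\al)\ge c|u|^2$.
\end{Lem}

\begin{proof}
For a bounded function $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{test}
|E_x^\al g(X_h)-E_xg(X_h)|\le\sfd(x,\al)\big(\|g\|_{L^2(q_\al)}+\|g\|_{L^2(q_{\al_0})}\big).
\end{equation}

First take $g(X_h)=\exp(ie^\top\Delta/\sqrt h)$ with $|e|=1$. It differs from $\exp(ie^\top b(x,\sig)w_h/\sqrt h)$ by $O(\sqrt h)$ in $L^2(P_x^\al)$. Lemma \ref{lem:weight} therefore gives
\[
\p_\sig E_x^\al g(X_h)=\p_\sig\exp\big(-\tfrac12S(x,\sig)[e^{\otimes2}]\big)+O(\sqrt h),\qquad\p_\theta E_x^\al g(X_h)=O(\sqrt h).
\]
We integrate from $\al_0$ to $\al$ and apply \eqref{test}. Since $S$ is bounded, taking the supremum over $e$ proves \eqref{L1}.

Next take $g(X_h)=\exp(ie^\top\Delta)-1$ with $e\in\mathcal E$. Considering the cases $N_h=0$, $N_h=1$ and $N_h\ge2$, we find that in $L^2(P_x^\al)$
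\[
g(X_h)=ie^\top b(x,\sig)w_h+\int_0^h\!\!\int\big(\exp(ie^\top z)-1\big)N(dt,dz)+O(h).
\]
The main part has norm $O(\sqrt h)$ and is uncorrelated with $\bar W^\sig$. By Lemma \ref{lem:weight},
\[
\p_\sig E_x^\al g(X_h)=O(h),\qquad\p_\theta E_x^\al g(X_h)=h\p_\theta\Psi_e(x,\theta)+O(h^{3/2}).
\]
Integration and \eqref{test} give
\begin{equation}\label{L2}
\sqrt h\,|\Psi_e(x,\theta)-\Psi_e(x,\theta_0)|\le\big(\sfd(x,\al)+\sqrt{h\delta_2}\big)R(x).
\end{equation}

On $G_n$, we sum the squares of \eqref{L2} and of \eqref{L1} over the observations lying in the respective balls supplied by Lemma \ref{lem:cover}. The function $R$ is bounded on these balls, so
\[
|u_\theta|\le C\big(\sfD_n+\sqrt h|u|\big),\qquad|u_\sig|\le C\big(\sfD_n+|u_\theta|+\sqrt h|u_\sig|\big).
\]
For small $h$ this implies $|u|\le C\sfD_n$. Finally, $\sfk\ge\sfd^2$ and $P(G_n)\to1$, so that $\sfK_n\ge E[\sfD_n^2]\ge c|u|^2$.
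\end{proof}

Let $\mathbb U_n=A_n^{-1}(\Theta-\al_0)$ and $\tilde u=A_n^{-1}(\tilde\al_n-\al_0)$. For $u\in\mathbb U_n$, put
\[
\LL_n(u)=\exp\big(l_n(\mathbf X_n,\al_0+A_nu)-l_n(\mathbf X_n,\al_0)\big).
\]
We extend $\LL_n$ to $\R^p$ by composing it with the projection onto the convex set $\mathbb U_n$. Fix $m>2p$.

\emph{Step 1: continuity.} Let $R_*$ be a function of the form $C(1+|x|)^C$ that dominates the square of the function $R$ in \eqref{L1}, as well as the functions $R$ in the moment bounds of Lemma \ref{lem:weight} for the exponents $2$ and $m$. For $t\ge1$, put $\Lambda_t=\{\mu_n(R_*)\le\sqrt t\}$. Then $P(\Lambda_t^c)\le Ct^{-L}$.

By the product rule, \eqref{root} also holds for the joint density of the sample, with score $\sum_k\dot\ell_\al(X_{t_{k-1}},X_{t_k})$. On $\Lambda_t$, this score is unchanged if its $k$-th term is multiplied by the predictable indicator of
\[
\Big\{\sum_{j\le k}R_*(X_{t_{j-1}})\le n\sqrt t\Big\}.
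\]
Under the parameter $\al$ the modified sum is a martingale. Rosenthal's inequality gives
\[
E^\al\Big[1_{\Lambda_t}\Big|A_n\sum_k\dot\ell_\al(X_{t_{k-1}},X_{t_k})\Big|^m\Big]\le C\big(t^{m/4}+t^{1/2}T^{1-m/2}\big)\le Ct^m .
\]
No ergodicity under $\al$ is used here. By Jensen's inequality in \eqref{root},
\[
E\big[1_{\Lambda_t}|\LL_n^{1/m}(u)-\LL_n^{1/m}(u')|^m\big]\le Ct^m|u-u'|^m .
\]
Let $\mathcal H_t$ be the H\"older seminorm of order $1/2$ of $\LL_n^{1/m}$ on $\{|u|\le2t\}$. Since $m>2p$, Kolmogorov's criterion and scaling give
\begin{equation}\label{holder}
E[1_{\Lambda_t}\mathcal H_t^m]\le Ct^C .
\end{equation}

\emph{Step 2: tails.} Let $t$ exceed a sufficiently large constant. We may assume that $t\le C\sqrt n$, since otherwise $\mathbb U_n$ contains no point with $|u|\ge t$. We claim that there is an event $\Omega(t)\subset\Lambda_t$, with $P(\Omega(t)^c)\le Ct^{-L}$, on which $\sfD_n\ge c|u|$ for all $u\in\mathbb U_n$ with $|u|\ge t$.

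If $t\le T$, or if (a) or (b) holds, we take $\Omega(t)=G_n\cap\Lambda_t$ and use Lemmas \ref{lem:erg} and \ref{lem:sep}. In the remaining case, (c) holds and $t>T$. Then $|u_\theta|\le C\sqrt t$, and \eqref{L1} gives
\[
|u_\sig|\le C\sfD_n+C\sqrt{T\mu_n(R_*)}\le C\sfD_n+Ct^{3/4}\quad\text{on }\Lambda_t .
\]
So we can take $\Omega(t)=\Lambda_t$, and the claim is proved.

Since $\int\sqrt{q_\al q_{\al_0}}dy=1-\sfd^2/2\le e^{-\sfd^2/2}$, successive conditioning gives $E[\LL_n^{1/2}e^{\sfD_n^2/2}]\le1$. Hence, for each $u\in\mathbb U_n$ with $|u|\ge t$,
\[
P\big(\Omega(t)\cap\{\LL_n^{1/m}(u)\ge1/4\}\big)\le Ce^{-ct^2}.
\]

Choose an $e^{-t}$-net of $\{u\in\mathbb U_n:t\le|u|\le2t\}$ with at most $(Cte^t)^p$ points. For large $n$ we have $\LL_n^{1/m}(\tilde u)\ge1/2$. If $t\le|\tilde u|\le2t$, then either $\LL_n^{1/m}\ge1/4$ at a point of the net, or $\mathcal H_t\ge e^{t/2}/4$. By \eqref{holder},
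\[
P(t\le|\tilde u|\le2t)\le Ct^{-L}+C(te^t)^pe^{-ct^2}+Ct^Ce^{-mt/2}.
\]
Summation over dyadic shells gives $P(|\tilde u|\ge t)\le Ct^{-L}$. Since $\LL_n(0)=1$, we also get
\[
P(\log\LL_n(\tilde u)>t)\le P(|\tilde u|\ge t)+P\big(1+\sqrt t\,\mathcal H_t>e^{t/m}\big)\le Ct^{-L}.
\]
Thus $\tilde u$ and $\log\LL_n(\tilde u)$ have bounded moments of all orders.

\emph{Step 3: the local expansion.} Fix $u$. Let $1+\xi_k$ be the square root of the $k$-th factor of $\LL_n(u)$. By \eqref{dqm},
\[
\sum_kE\big|\xi_k-\tfrac12u^\top A_ns_k\big|^2\to0 .
\]
We combine this with \eqref{sW} and $\sum_kE|A_ns_k|^4\to0$. It follows that $\max_k|\xi_k|=o_p(1)$ and
\[
2\sum_k(\xi_k-E_{k-1}\xi_k)=u^\top M_n+o_p(1),\qquad\sum_k\xi_k^2=\tfrac14\Gamma[u^{\otimes2}]+o_p(1).
\]
Moreover, $2\sum_kE_{k-1}\xi_k=-\sfD_n^2=-\frac14\Gamma[u^{\otimes2}]+o_p(1)$ by \eqref{dexp}. Consequently,
\[
\log\LL_n(u)=2\sum_k\log(1+\xi_k)=u^\top M_n-\tfrac12\Gamma[u^{\otimes2}]+o_p(1).
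\]
By \eqref{holder}, the fields $\LL_n^{1/m}$ are stochastically equicontinuous on compact sets. The expansion is therefore uniform on compact sets. Since $\tilde u$ is tight,
\begin{equation}\label{wilksA}
\tilde u=\Gamma^{-1}M_n+o_p(1),\qquad\log\LL_n(\tilde u)=\tfrac12\Gamma^{-1}[M_n^{\otimes2}]+o_p(1).
\end{equation}

By \eqref{clt} and Step 2, we have $E[\log\LL_n(\tilde u)]\to p/2$. Theorem \ref{thm:kl} gives $E[\sfK_n(\tilde\al_n)]\to p/2$ in the same way. Since $E[l_n(\mathbf X_n,\al_0)]=\EL_n(\al_0)$, the bias $\bA$ equals the sum of these two expectations minus $p$. Hence it tends to zero. \qed

\subsection{Proof of Corollary \ref{cor:sel}}

In the submodel, $Q_n$, $M_n$ and $\Gamma$ are replaced by $\mathsf G^\top Q_n$, $\mathsf G^\top M_n$ and $\mathsf G^\top\Gamma\mathsf G$. We also have
\[
\Gamma^{-1}-\mathsf G(\mathsf G^\top\Gamma\mathsf G)^{-1}\mathsf G^\top=\Gamma^{-1/2}\Pi\Gamma^{-1/2}.
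\]
Applying \eqref{wilksA} to both models gives
\[
\AIC_{\mathcal M_\star}-\AIC_{\mathcal M}=|\Pi\Gamma^{-1/2}M_n|^2-2k+o_p(1).
\]
If $B_n\to B$, then \eqref{wilksP} gives the same formula for PIC, with $Q_n$ in place of $M_n$. The projection $\Pi$ has rank $k$, so the result follows from \eqref{clt} and \eqref{score}. \qed

\end{document}
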